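\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{A short proof of the primariness of the spaces $\ell_p(C(K))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Acuaviva's theorem that $\ell_p(C(\alpha))$ and
$\ell_p(C[0,1])$, $1<p\le\infty$, have the uniform primary factorisation
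property, and of his criterion for $\ell_1$-sums. Operators are diagonalised
in one step, without passing through triangular forms. For $p=1$ and
$p=\infty$, this step is a single application of the combinatorial core of
Rosenthal's disjointification lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}

A Banach space $X$ is \emph{primary} if in every decomposition $X=Y\oplus Z$
at least one summand is isomorphic to $X$.

Primariness was established for $c_0$ and $\ell_p$, $p<\infty$, by
Pe{\l}czy\'nski \cite{Pel}, for $\ell_\infty$ by Lindenstrauss \cite{Lin},
and for $C[0,1]$ by Lindenstrauss and Pe{\l}czy\'nski \cite{LP}. Billard
\cite{Bil} and Alspach and Benyamini \cite{AB} dealt with the spaces
$C(\alpha)$ of continuous functions on ordinal intervals $[0,\alpha]$.
Many later examples are catalogued in \cite{AK}.

The case of $\ell_p(C(K))$ was among the problems raised by Lechner, Motakis,
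M\"uller and Schlumprecht \cite{LMMS}. Acuaviva \cite{A1} solved it by way of
the uniform primary factorisation property (UPFP, Definition~\ref{def:upfp}).
Our purpose is to give a short proof of his results, which we now state.

\begin{theorem}\label{th:ordinal}
If $\alpha$ is an ordinal and $1<p\le\infty$, then $\ell_p(C(\alpha))$ has
the UPFP and is primary.
\end{theorem}

\begin{theorem}\label{th:interval}
If $1<p\le\infty$, then $\ell_p(C[0,1])$ has the UPFP and is primary.
\end{theorem}

For $p=1$ there is an abstract criterion. In \cite{A1} it carries the further
hypothesis that $\ell_1$ does not embed complementably in $X$. That
hypothesis was removed in the sequel \cite{A2}, and we do not need it.

\begin{theorem}\label{th:ellone}
Let $X$ have the UPFP, and suppose that $X\simeq E(X)$, where $E=c_0$ or
$E=\ell_r$ with $1<r\le\infty$. Then $\ell_1(X)$ has the UPFP and is primary.
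\end{theorem}

\begin{corollary}\label{cor:metric}
The space $\ell_p(C(K))$ is primary for all compact metric spaces $K$ and all
$1\le p\le\infty$.
\end{corollary}

The task is to bring an operator on $\ell_p(X)$ close to a diagonal one. In
\cite{A1,A2} the entries below and above the diagonal are removed by separate
recursions. These are most laborious for $p=1$ and $p=\infty$, where
infinitely many coordinates are shrunk at every stage, and where, for
$p=\infty$, an operator is not determined by its matrix. We keep the
estimates of \cite{A1} for a single row and a single column, each of which we
prove in a few lines, and make three changes.
\begin{enumerate}
\item The norm of an operator on $\ell_\infty(X)$ is the supremum of the
norms of its rows, and on $\ell_1(X)$ the same holds for columns. Hence each
coordinate need only be shrunk once, independently of the others, provided
that the set of coordinates is well chosen. Kupka's proof \cite{Kup} of
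Rosenthal's lemma \cite{Ros} supplies such a set. We need no column estimate
when $p=\infty$, and no row estimate when $p=1$.
\item For $1<p<\infty$, one recursion removes a row and a column together. It
serves for both Theorem~\ref{th:ordinal} and Theorem~\ref{th:interval}.
\item The UPFP of $C[0,1]$ is obtained in \cite{A1} by following the
constants through a proof of Weis \cite{Weis}. We derive it directly from
Baire's theorem.
\end{enumerate}
Apart from textbook facts, the three theorems rely only on the theorem of
Alspach and Benyamini about a single space $C(\alpha)$. It is used for
Theorem~\ref{th:ordinal} alone, in the same form as in \cite{A1}.

\subsubsection*{Organisation}
Section~\ref{sec:notation} contains the notation and the facts about a single
space $C(K)$. In Section~\ref{sec:matrix} we estimate rows and columns,
diagonalise operators for $1<p<\infty$, and show that diagonalisation
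transfers the UPFP. Section~\ref{sec:endpoints} treats $p=1$ and $p=\infty$,
and Section~\ref{sec:main} deduces the results above.

\section{Notation and preliminary results}\label{sec:notation}

\subsection{Definitions and basic notation}

Scalars are real or complex, operators are bounded and linear, and
$1/\infty=0$.

\begin{definition}\label{def:upfp}
The identity \emph{factors through} an operator $T$ on $X$ \emph{with
constant} $C$ if $\Phi T\Psi=I$ for some operators $\Phi,\Psi$ on $X$ with
$\norm{\Phi}\norm{\Psi}\le C$. The space $X$ has the \emph{$C$-PFP} if, for
every $T$, this holds for $T$ or for $I-T$. It has the \emph{UPFP} if it has
the $C$-PFP for some $C$.
\end{definition}

Conjugating by an isomorphism shows that the UPFP is an isomorphic invariant.

A \emph{compression} of $X$ is a pair $(U,V)$ of operators on $X$, each of
norm at most one, with $UV=I$. If $(U,V)$ and $(U',V')$ are compressions,
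then so is $(U'U,VV')$.

Let $J_n\colon X\to\ell_p(X)$ and $Q_n\colon\ell_p(X)\to X$ be the $n$th
coordinate embedding and coordinate map. For $A\subseteq\N$, let $P_A$ be the
projection on $\ell_p(X)$ that keeps the coordinates in $A$. The \emph{rows}
of an operator $T$ on $\ell_p(X)$ are the operators $Q_nT$, and its
\emph{columns} are the operators $TJ_n$.

\begin{definition}\label{def:diagonal}
Let $T$ be an operator on $\ell_p(X)$. Given an infinite set $M\subseteq\N$
and compressions $(U_n,V_n)_{n\in M}$ of $X$, let $\bU$, $\bV$ and $D$ be the
coordinatewise operators on $\ell_p(X)$ that act by
\[
 U_n,\qquad V_n\qquad\text{and}\qquad D_n=U_nQ_nTJ_nV_n
\]
in each coordinate $n\in M$, and by zero elsewhere. Put $R=\bU T\bV-D$. We
say that $T$ \emph{reduces to diagonal form} if $M$ and the compressions can
be chosen to make $\norm{R}$ arbitrarily small.
\end{definition}

Note that $\bU$ and $\bV$ commute with every $P_A$, that $\bU\bV=P_M$, and
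that $R=P_MRP_M$. For $n\in M$, writing $P_M=J_nQ_n+P_{M\setminus\{n\}}$
gives
\begin{equation}\label{eq:remainder}
 Q_nR=U_nQ_nTP_{M\setminus\{n\}}\bV,
 \qquad
 RJ_n=\bU P_{M\setminus\{n\}}TJ_nV_n .
\end{equation}
These identities involve no series and hold for all $1\le p\le\infty$.

\subsection{Background and topological results}

By a \emph{standard interval} we mean the real interval $[0,1]$ or an ordinal
interval $[1,\omega^\eta]$, where $\eta\ge0$.

\begin{lemma}[Indivisibility]\label{lem:indivisible}
\leavevmode
\begin{enumerate}
\item[(a)] If a standard interval $K$ is the union of closed sets
$F_1,\dots,F_N$, then there are an index $s$ and a compression $(U,V)$ of
$C(K)$ such that $\norm{Uf}\le\sup_{F_s}|f|$ for all $f$.
\item[(b)] For every non-empty open interval $W\subseteq[0,1]$ there is a
compression $(U,V)$ of $C[0,1]$ such that, for all $f$, we have
$\norm{Uf}\le\sup_W|f|$ and $Vf$ vanishes outside $W$.
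\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to find a subset $L$ of some $F_s$, a homeomorphism
$\varphi\colon K\to L$ and a retraction $\rho\colon K\to L$. We then take
$Uf=f\circ\varphi$ and $Vf=f\circ\varphi^{-1}\circ\rho$.

If $K=[0,1]$, some $F_s$ contains a non-degenerate closed interval $L$, which
will do. Let $K=[1,\omega^\eta]$. Cantor--Bendixson derivatives commute with
finite unions of closed sets, so some $L=F_s$ satisfies
$L^{(\eta)}=K^{(\eta)}=\{\omega^\eta\}$. The increasing enumeration of the
closed set $L$ is a homeomorphism from some $[1,\beta]$ with
$\beta\le\omega^\eta$, and $L^{(\eta)}\neq\emptyset$ forces
$\beta=\omega^\eta$. A retraction is given by
$\rho(t)=\min\{u\in L:u\ge t\}$.

(b) Use the same formulae with a non-degenerate closed interval
$L\subseteq W$, and multiply $Vf$ by a fixed continuous function of norm one
that equals $1$ on $L$ and vanishes outside $W$.
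\end{proof}

\begin{theorem}[Alspach--Benyamini]\label{th:AB}
For every ordinal $\eta$, the space $C[1,\omega^\eta]$ has the UPFP.
\end{theorem}

We quote this result. It is phrased in \cite[Theorem~1]{AB} in terms of
primariness. The uniform factorisation comes from the proof given there, and
is the form used in \cite{A1,A2,AK}. The only spaces excluded in \cite{AB}
are those isomorphic to $C(\xi\cdot k)$, with $\xi$ uncountable and regular
and $2\le k<\omega$. By \cite{Kis}, these are the spaces $C(\alpha)$ with
$\xi\cdot k\le\alpha<\xi\cdot(k+1)$, and no such $\alpha$ is a power of
$\omega$.

For the unit interval we argue directly. Category arguments with representing
measures were used earlier by Weis \cite{Weis} and by Weis and Werner
\cite{WW}.

\begin{proposition}\label{prop:C01}
The space $C[0,1]$ has the $C$-PFP for every $C>2$.
\end{proposition}

\begin{proof}
Fix an operator $T$ and $0<\eps<1/6$. Consider the measures
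$\mu_t=T^*\delta_t$, put $a(t)=\mu_t(\{t\})$, and let
\[
 G_{t,k}=\{u\in[0,1]:0<|u-t|<1/k\},\qquad
 F_k=\{t\in[0,1]:|\mu_t|(G_{t,k})\le\eps\}.
\]
The sets $F_k$ cover $[0,1]$, because $G_{t,k}$ decreases to $\emptyset$ as
$k\to\infty$. They are also closed. Indeed, if $t\notin F_k$, then some $f$
of norm one has compact support inside $G_{t,k}$ and satisfies
$|Tf(t)|>\eps$, and both conditions persist when $t$ is moved slightly.

By Baire's theorem, some $F_k$ contains a non-empty open interval $W_0$ of
length less than $1/k$. For $t\in W_0$ and $f$ vanishing outside $W_0$, we
then have
\begin{equation}\label{eq:local}
 |Tf(t)-a(t)f(t)|\le\eps\norm{f}.
\end{equation}
Take $g$ of norm one that vanishes outside $W_0$ and equals $1$ on a
non-empty open interval $W\subseteq W_0$. Shrink $W$ so that
$|Tg-\lambda|\le\eps$ on $W$ for some scalar $\lambda$. Applying
\eqref{eq:local} to $g$ gives $|a-\lambda|\le2\eps$ on $W$. Hence, by
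\eqref{eq:local} again, the compression of Lemma~\ref{lem:indivisible}(b)
satisfies
\[
 \norm{UTV-\lambda I}=\norm{U(T-\lambda I)V}\le3\eps .
\]
Replacing $(T,\lambda)$ by $(I-T,1-\lambda)$ if necessary, we may assume that
$|\lambda|\ge1/2$. Then $UTV$ has an inverse of norm at most
$(1/2-3\eps)^{-1}$, and this bound tends to $2$ as $\eps\to0$.
\end{proof}

\section{Results for rows, columns and diagonals}\label{sec:matrix}

\subsection{A single row and a single column}

The three lemmas below are versions of the backward and forward reductions in
\cite[Sections~3 and~4]{A1}.

\begin{lemma}[Row estimate]\label{lem:row}
Let $K$ be a standard interval, $1<p\le\infty$, and
$S\colon\ell_p(C(K))\to C(K)$ an operator. If $A_1,\dots,A_N\subseteq\N$ are
pairwise disjoint, then there are an index $s$ and a compression $(U,V)$ of
$C(K)$ such that
\[
 \norm{USP_{A_s}}\le N^{1/p-1}\norm{S}.
\]
\end{lemma}

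\begin{proof}
Put $\delta=N^{1/p-1}\norm{S}$. By Lemma~\ref{lem:indivisible}(a), it is
enough to show that the closed sets
\[
 F_s=\{t\in K:|(SP_{A_s}x)(t)|\le\delta\text{ whenever }\norm{x}\le1\}
\]
cover $K$. If $t$ lies in none of them, choose $x_s$ in the unit ball with
$(SP_{A_s}x_s)(t)$ real and greater than $\delta$. Then
$x=\sum_sP_{A_s}x_s$ has norm at most $N^{1/p}$, while
$(Sx)(t)>N\delta=N^{1/p}\norm{S}$, which is impossible.
\end{proof}

\begin{lemma}[Column estimate]\label{lem:column}
Let $1\le p<\infty$, and let $S\colon X\to\ell_p(X)$ be an operator. Suppose
that operators $V_1,\dots,V_N$ on $X$ satisfy $\norm{\sum_sV_sx_s}\le c$ for
all $x_1,\dots,x_N$ in the unit ball. If $A_1,\dots,A_N\subseteq\N$ are
pairwise disjoint, then for some $s$,
\[
 \norm{P_{A_s}SV_s}\le cN^{-1/p}\norm{S}.
\]
\end{lemma}

\begin{proof}
For $x_1,\dots,x_N$ in the unit ball, the usual average over signs
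$\theta\in\{-1,1\}^N$ gives
\[
 \sum_sP_{A_s}SV_sx_s
 =\mathbb{E}_\theta\Bigl[\Bigl(\sum_s\theta_sP_{A_s}\Bigr)
   S\Bigl(\sum_s\theta_sV_sx_s\Bigr)\Bigr].
\]
The right-hand side has norm at most $c\norm{S}$, and the summands on the
left have disjoint supports. Taking suprema over the $x_s$, we obtain
$\sum_s\norm{P_{A_s}SV_s}^p\le c^p\norm{S}^p$.
\end{proof}

\begin{lemma}\label{lem:columnCK}
Let $K$ be a standard interval, $1<p<\infty$, and
$S\colon C(K)\to\ell_p(C(K))$ an operator. For every infinite
$A\subseteq\N$ and $\eps>0$ there are an infinite $B\subseteq A$ and a
compression $(U,V)$ of $C(K)$ with $\norm{P_BSV}\le\eps$.
\end{lemma}

\begin{proof}
If $K=[0,1]$, split $A$ into $N$ infinite sets, where
$N^{-1/p}\norm{S}\le\eps$. Apply Lemma~\ref{lem:column}, with $c=1$, to the
compressions that Lemma~\ref{lem:indivisible}(b) gives for $N$ disjoint
intervals.

If $K$ is an ordinal interval, choose $t_n\in K$ such that the functional
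$y_n^*=\delta_{t_n}\circ Q_n$ satisfies
$\norm{S^*y_n^*}\ge\norm{Q_nS}/2$. The sequence $(y_n^*)$ is equivalent to
the unit vector basis of $\ell_{p/(p-1)}$, so it is weakly null. Since
$C(K)^*=\ell_1(K)$ has the Schur property, $\norm{S^*y_n^*}\to0$. Now take an
infinite $B\subseteq A$ with $\sum_{n\in B}\norm{Q_nS}\le\eps$, and $U=V=I$.
\end{proof}

\subsection{Reduction to diagonal form}

\begin{proposition}\label{prop:middle}
If $K$ is a standard interval and $1<p<\infty$, then every operator $T$ on
$\ell_p(C(K))$ reduces to diagonal form.
\end{proposition}

\begin{proof}
Fix $\eps>0$, and put $\eps_j=2^{-j-1}\eps$ and $A_0=\N$. Given an infinite
set $A_{j-1}$, let $n=n_j=\min A_{j-1}$. Lemma~\ref{lem:columnCK} gives an
infinite $B\subseteq A_{j-1}\setminus\{n\}$ and a compression $(U,V)$ with
$\norm{P_BTJ_nV}\le\eps_j$. Split $B$ into $N$ infinite sets, where
$N^{1/p-1}\norm{T}\le\eps_j$. Lemma~\ref{lem:row}, applied to $UQ_nT$,
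selects one of them, which we call $A_j$, and a compression $(U',V')$. The
compression $(U_n,V_n)=(U'U,VV')$ then satisfies
\begin{equation}\label{eq:hook}
 \norm{U_nQ_nTP_{A_j}}\le\eps_j
 \qquad\text{and}\qquad
 \norm{P_{A_j}TJ_nV_n}\le\eps_j .
\end{equation}

Let $M=\{n_j:j\in\N\}$ and $M_j=\{n_i:i>j\}\subseteq A_j$, and form $R$ as in
Definition~\ref{def:diagonal}. By \eqref{eq:remainder} and \eqref{eq:hook},
the $j$th term of the series
\[
 \sum_{j=1}^\infty\bigl(P_{\{n_j\}}RP_{M_j}+P_{M_j}RP_{\{n_j\}}\bigr)
\]
has norm at most $2\eps_j$. Since $R=P_MRP_M$ and $Q_nRJ_n=0$ for all $n$,
the sum has the same matrix entries as $R$. Finitely supported vectors are
dense, so the sum equals $R$. Thus $\norm{R}\le\sum_j2\eps_j=\eps$.
\end{proof}

\subsection{Dichotomy for almost diagonal operators}

The passage from diagonal form to factorisation is the usual perturbation
argument.

\begin{proposition}\label{prop:dichotomy}
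Let $1\le p\le\infty$. If $X$ has the $C$-PFP and every operator on
$\ell_p(X)$ reduces to diagonal form, then $\ell_p(X)$ has the $C'$-PFP for
every $C'>C$.
\end{proposition}

\begin{proof}
Given $T$ and $0<\eps<1/C$, write $\bU T\bV=D+R$ with $\norm{R}\le\eps$. For
each $n\in M$, the identity factors with constant $C$ through $D_n$ or
$I-D_n$. Replacing $T$ by $I-T$ turns $D_n$ into $I-D_n$ and $R$ into $-R$.
We may therefore assume that, for all $n$ in an infinite set $M'\subseteq M$,
there are operators with
\[
 \Phi_nD_n\Psi_n=I,\qquad \norm{\Phi_n}\le C,\qquad \norm{\Psi_n}\le1 .
\]
They define coordinatewise operators $\Phi\colon\ell_p(X)\to\ell_p(M',X)$ and
$\Psi\colon\ell_p(M',X)\to\ell_p(X)$, and
\[
 \Phi\bU T\bV\Psi=I+\Phi R\Psi
\]
has an inverse of norm at most $(1-C\eps)^{-1}$. As $\ell_p(M',X)$ is
isometric to $\ell_p(X)$, the identity factors through $T$ with constant
$C/(1-C\eps)$. This is at most $C'$ when $\eps$ is small.
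\end{proof}

\section{Diagonal reduction for
\texorpdfstring{$\ell_1$- and $\ell_\infty$-sums}{l1- and l-infinity-sums}}
\label{sec:endpoints}

The next lemma is Kupka's argument \cite{Kup} for Rosenthal's lemma
\cite{Ros}, with the measures left out. This matters because the quantities
to which we apply it are not additive. Other free-set arguments were used for
uncountable sums in \cite{AK,A2}.

\begin{lemma}[Free-set lemma]\label{lem:free}
Fix $N\in\N$. Suppose that, for each $n\in\N$, certain subsets of $\N$ are
called \emph{$n$-small}, and that among any $N$ pairwise disjoint infinite
sets at least one is $n$-small. Then there is an infinite $M\subseteq\N$ such
that $M\setminus\{n\}$ is $n$-small for every $n\in M$.
\end{lemma}

\begin{proof}
Suppose not, and put $L_0=\N$. Given an infinite set $L_{k-1}$, partition it
into infinite sets $M_1,M_2,\dots$. Each $M_i$ contains a point $n_i$ such
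that $M_i\setminus\{n_i\}$ is not $n_i$-small. Let $L_k=\{n_i:i\in\N\}$.
Then, for every $n\in L_k$, the set $L_{k-1}\setminus L_k$ has an infinite
subset that is not $n$-small. For $n\in L_N$ this holds for each
$k=1,\dots,N$. We obtain $N$ pairwise disjoint infinite sets, none of them
$n$-small, a contradiction.
\end{proof}

\begin{proposition}\label{prop:infty}
If $K$ is a standard interval, then every operator $T$ on $\ell_\infty(C(K))$
reduces to diagonal form.
\end{proposition}

\begin{proof}
Fix $\eps>0$, and call a set $A$ $n$-small if $\norm{UQ_nTP_A}\le\eps$ for
some compression $(U,V)$ of $C(K)$. By Lemma~\ref{lem:row}, the hypothesis of
Lemma~\ref{lem:free} holds for any $N>\norm{T}/\eps$. We obtain an infinite
set $M$ and compressions $(U_n,V_n)_{n\in M}$ with
$\norm{U_nQ_nTP_{M\setminus\{n\}}}\le\eps$. By \eqref{eq:remainder},
$\norm{R}=\sup_{n\in M}\norm{Q_nR}\le\eps$.
\end{proof}

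\begin{proposition}\label{prop:one}
Let $X=E(Y)$, where $Y$ is a Banach space and $E=c_0$ or $E=\ell_r$ with
$1<r\le\infty$. Then every operator $T$ on $\ell_1(X)$ reduces to diagonal
form.
\end{proposition}

\begin{proof}
Put $r=\infty$ if $E=c_0$. Fix $\eps>0$ and $N$ with
$N^{1/r-1}\norm{T}\le\eps$. Split the coordinates of $E(Y)$ into $N$ infinite
sets. The natural projection and embedding associated with each set form a
compression of $X$, and these $N$ embeddings satisfy the hypothesis of
Lemma~\ref{lem:column} with $c=N^{1/r}$.

Call a set $A$ $n$-small if $\norm{P_ATJ_nV}\le\eps$ for some compression
$(U,V)$ of $X$. By Lemma~\ref{lem:column}, the hypothesis of
Lemma~\ref{lem:free} holds. We obtain an infinite set $M$ and compressions
$(U_n,V_n)_{n\in M}$ with $\norm{P_{M\setminus\{n\}}TJ_nV_n}\le\eps$. By
\eqref{eq:remainder}, $\norm{R}=\sup_{n\in M}\norm{RJ_n}\le\eps$.
\end{proof}

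\section{Proof of main theorems}\label{sec:main}

For $Z=\ell_p(X)$, the UPFP implies primariness. Indeed, if $P$ is a
projection on $Z$ and $\Phi P\Psi=I$, then $P\Psi\Phi$ projects $PZ$ onto
$P\Psi Z\simeq Z$. Since $Z\simeq\ell_p(Z)$, Pe{\l}czy\'nski's decomposition
method \cite{Pel} gives $PZ\simeq Z$. The same applies to $I-P$. It therefore
remains to verify the UPFP in each theorem.

\begin{proof}[Proof of Theorems~\ref{th:ordinal} and~\ref{th:interval}]
Let $K$ be a standard interval and $1<p\le\infty$. The space $C(K)$ has the
UPFP by Theorem~\ref{th:AB} or Proposition~\ref{prop:C01}. Every operator on
$\ell_p(C(K))$ reduces to diagonal form by Proposition~\ref{prop:middle}
or~\ref{prop:infty}. Hence $\ell_p(C(K))$ has the UPFP by
Proposition~\ref{prop:dichotomy}. This includes Theorem~\ref{th:interval}.

By the Cantor normal form, every ordinal interval $[0,\alpha]$ is
homeomorphic to a disjoint union of finitely many copies of some
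$K=[1,\omega^\eta]$, with $\eta=0$ when $\alpha$ is finite. Thus
$\ell_p(C(\alpha))\simeq\ell_p(C(K))$, and Theorem~\ref{th:ordinal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ellone}]
The space $E(X)\simeq X$ has the UPFP. By Propositions~\ref{prop:one}
and~\ref{prop:dichotomy}, so does $\ell_1(E(X))\simeq\ell_1(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
If $K$ is finite and non-empty, the space is isomorphic to $\ell_p$, which is
primary \cite{Pel,Lin}. If $K$ is infinite, then by Milutin \cite{Mil} and
Bessaga and Pe{\l}czy\'nski \cite{BP}, the space $C(K)$ is isomorphic to
$C[0,1]$ or to $C[1,\omega^\eta]$ for some countable $\eta\ge1$, and
$C(K)\simeq c_0(C(K))$; see also \cite{RosCK}. Theorems~\ref{th:ordinal}
and~\ref{th:interval} cover $p>1$. Theorem~\ref{th:ellone} covers $p=1$,
since $C(K)$ has the UPFP by Theorem~\ref{th:AB} or
Proposition~\ref{prop:C01}.
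\end{proof}

\begin{remark}
The proof shows that $\ell_p(C[0,1])$, $1<p\le\infty$, has the $C$-PFP for
every $C>2$. The operator $T=I/2$ shows that no constant below $2$ is
possible.
\end{remark}

\end{document}
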